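\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mesh}{\mathtt{mesh}}
\newcommand{\hit}{\mathtt{hit}}

\title{\bf Exponential contraction of random homeomorphisms of regular curves,\\ applications to synchronization and free subgroups}
\author{Claude}
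\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a regular curve, that is, a continuum that can be cut into arbitrarily small pieces by removing finitely many points. Graphs, dendrites and the Apollonian gasket are examples. We compose i.i.d.\ homeomorphisms of $X$ and assume only that they have no common invariant probability measure. We prove that the $n$-th product maps the complement of a random set $R_n$ into a random set $A_n$, where both sets have a bounded number of components and contain any given point with exponentially small probability.

It follows that, almost surely, every continuum that avoids a finite random set is contracted. The contraction is exponential as soon as the number of cut points needed at scale $\eps$ is polynomial in $1/\eps$, and our bound for general metrics is optimal up to a constant. We also show that there are finitely many ergodic stationary measures, that proximality implies uniform synchronization, and that independent walks generate a free group outside an event of exponentially small probability. These results extend to all regular curves theorems proved for the circle by Malicet, Gilabert Vio and Choi. Local contraction fails for the wider class of rational curves.
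\end{abstract}

Furstenberg's work \cite{Fur} on products of random matrices revealed a dichotomy that is now a guiding principle of one-dimensional random dynamics: independent compositions of maps either preserve a measure or contract. For homeomorphisms of the circle it was established, under minimality or symmetry assumptions, by Antonov \cite{Ant}, by Kleptsyn and Nalskii \cite{KN} and by Deroin, Kleptsyn and Navas \cite{DKN}. The general result is due to Malicet \cite{Mal}. If there is no invariant probability measure, then every closed arc that avoids a finite random set shrinks exponentially fast, although the maps are not assumed to have any smoothness.

The algebraic counterpart of this dichotomy is a theorem of Margulis \cite{Mar}: a group of circle homeomorphisms preserves a probability measure or contains a non-abelian free group. Its probabilistic form says that independent random walks typically generate a free group. Such statements were obtained by Aoun \cite{Aou} for linear groups, and on the circle by Gilabert Vio \cite{GV} and Choi \cite{Choi}.

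Many one-dimensional spaces that carry large groups of homeomorphisms are not manifolds. They include dendrites, limit sets such as the Apollonian gasket, and Julia sets such as the basilica. All of these are regular curves. The algebraic side of the dichotomy has been extended to them in several stages. Duchesne and Monod \cite{DM} treat dendrites, Shi, Xu and Ye \cite{SXY} treat minimal actions on curves of finite length, and recently Shi, Wang and Yu \cite[Thm.~7.6]{SWY} proved the analogue of Margulis's theorem for all regular curves. These results produce suitable elements of the group, and do not describe a typical product. To our knowledge, it has remained open whether Malicet's theorem and the probabilistic alternative hold on such spaces, even on dendrites. The closest extension that we know of is due to Malicet and Militon \cite{MM} and concerns locally monotone maps of compact subsets of the line.

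In this article we answer the question affirmatively for every regular curve and every law on its homeomorphism group. The proofs in \cite{Mal,MM} rest on a maximal inequality for intervals, and those in \cite{Choi} on the cyclic order. Neither is available here, since a regular curve may have points of infinite order and a dense set of loops. We use instead that only boundedly many disjoint connected sets can have a large diameter. Consider a partition into connected cells, pulled back by the walk. If all cells had small mass under a stationary measure, we could discard the large cells and conclude that the measure is almost invariant. Some cell must therefore keep a definite mass, which bounds the number of trajectories that can stay apart. This yields contraction at any fixed scale, which we then amplify to exponential estimates.

Three ingredients have close relatives in the literature. The martingale in Proposition \ref{rank} is Furstenberg's \cite{Fur}. Proposition \ref{collapse} is the analogue of the contraction property in \cite{MM}, which is derived there from local contraction; we argue in the opposite direction. The amplification in Section \ref{ampsec} is a variant of Gou\"ezel's pivoting technique \cite{Gou}, which Choi \cite{Choi} adapted to the circle. In our version, a union bound over non-crossing pairings replaces the resampling of pivots.

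\smallskip
\noindent\textbf{Organisation of the article.} Section \ref{statements} contains the definitions and the main theorems. Section \ref{prelim} gathers elementary facts on cuts and random sets. Contraction at a fixed scale is proved in Section \ref{fixedsec} and the exponential estimate in Section \ref{expsec}. Section \ref{applsec} is devoted to almost sure contraction, stationary measures, synchronization and free subgroups.

\section{Main definitions and statement of the results}\label{statements}

A \emph{continuum} is a non-empty compact connected metric space. \emph{Component} always means connected component, and $\partial S$ is the topological boundary of $S$. We write $gx$ and $gS$ for images under a map $g$, and $gh$ for $g\circ h$.

\begin{definition}\label{curvedef}
A \emph{regular curve} is a continuum $(X,d)$, not reduced to a point, in which every point has arbitrarily small open neighbourhoods with finite boundary.
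\begin{enumerate}
\item[$(a)$] An \emph{$\eps$-cut} is a non-empty finite set $F\subseteq X$ such that every component of $X\setminus F$ has diameter at most $\eps$. We denote by $N(\eps)$ the least cardinality of an $\eps$-cut.
\item[$(b)$] For $t\geq 1$ we set $\ell(t):=\inf\{\eps>0: N(\eps)\leq t\}$.
\item[$(c)$] We say that $(X,d)$ has \emph{polynomial cuts} if there are $C,D>0$ such that $N(\eps)\leq C\eps^{-D}$ for all $\eps\in(0,1]$.
\end{enumerate}
\end{definition}

By Lemma \ref{basic}, $N(\eps)$ is always finite, so $\ell(t)\to0$ as $t\to\infty$. In case $(c)$ we get $\ell(t)\leq (C/t)^{1/D}$ for $t\geq C$. Throughout the article $X$ is a regular curve, and we rescale $d$ so that $\diam X\leq 1$.

\begin{example}\label{cutex}
On the circle $\bbR/\bbZ$ we have $N(\eps)=\lceil 1/\eps\rceil$ for $\eps<1/2$.

Next, let $X$ be a rooted compact $\bbR$-tree. Let $F$ consist of the root and of the points whose height is a multiple of $\eps/4$ and which have a descendant at distance $\eps/4$. Every point is within $\eps/2$ of its last ancestor in $F$, so $F$ is an $\eps$-cut. The descendants just mentioned, one for each such point, are $(\eps/4)$-separated. Hence every compact $\bbR$-tree of finite upper box dimension has polynomial cuts.
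\end{example}

We equip $\Homeo(X)$ with the topology of uniform convergence, which makes it a Polish group. Let $\mu$ be a Borel probability measure on $\Homeo(X)$, let $(f_n)_{n\geq1}$ be i.i.d.\ with law $\mu$, and set
\[ g_0:=\mathrm{Id},\qquad g_n:=f_n\cdots f_1 . \]
We denote by $\check\mu$ the law of $f_1^{-1}$. Homeomorphisms act diagonally on $X^M$, and they preserve the open subset $X^{(M)}$ of $M$-tuples of distinct points.

\begin{definition}\label{rankdef}
Let $\nu$ be a Borel probability measure on $X^M$.
\begin{enumerate}
\item[$(a)$] $\nu$ is \emph{invariant} if $f_*\nu=\nu$ for $\mu$-a.e.\ $f$. It is \emph{$\mu$-stationary} if $\int f_*\nu\,\mu(df)=\nu$.
\item[$(b)$] $\mu$ is \emph{non-elementary} if there is no invariant probability measure on $X$.
\item[$(c)$] The \emph{forward rank} $r_+$ is the supremum of the integers $M$ such that $X^{(M)}$ carries a $\mu$-stationary probability measure. The \emph{backward rank} $r_-$ is the forward rank of $\check\mu$.
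\end{enumerate}
\end{definition}

Stationary measures on $X$ always exist, so $r_\pm\geq1$. Note also that $\mu$ is non-elementary iff $\check\mu$ is. The random sets in our main theorem are of the following kind.

\begin{definition}\label{typedef}
A non-empty compact set $S\subseteq X$ is \emph{of type $(r,b)$} if it has at most $r$ components and at most $b$ boundary points. We denote by $\mesh(S)$ the largest diameter of its components.

A \emph{random set of type $(r,b)$} is a set $S=hK$, where $h$ is a random homeomorphism and $K$ is a random variable with finitely many values, all of type $(r,b)$. Independence refers to the pair $(h,K)$. We set
\[ \hit(S):=\sup_{z\in X}\bP(z\in S). \]
\end{definition}

The space $X$ itself is of type $(r,b)$ for all $r\geq1$ and $b\geq 0$. This allows us to state the main result without mentioning an exceptional event.

\begin{theorem}\label{main}
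Let $\mu$ be non-elementary. Then $r_+$ and $r_-$ are finite, and there are integers $b,m\geq1$ with the following property. For every $n\geq 0$ there are random sets $R_n$ of type $(r_-,b)$ and $A_n$ of type $(r_+,b)$, which are measurable functions of $f_1,\dots,f_n$, such that
\begin{equation}\label{mainbound}
g_n(X\setminus R_n)\subseteq A_n\qquad\text{and}\qquad \sup_{z\in X}\bP\big(z\in R_n\cup A_n\big)\leq 6\cdot2^{-n/m}.
\end{equation}
\end{theorem}

\noindent The ranks are bounded in Proposition \ref{rank}, and the rest is proved in Section \ref{ampsec}.

The assumption on $\mu$ is necessary. Indeed, if $\nu$ is invariant, the inclusion in \eqref{mainbound} gives $\nu(R_n)+\nu(A_n)\geq1$ a.s., whereas the bound in \eqref{mainbound} makes the expectation of this sum tend to $0$.

Theorem \ref{main} does not involve the metric. The metric enters its consequences only through the functions $N$ and $\ell$.

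\begin{theorem}\label{asthm}
Let $\mu$ be non-elementary. There are $c>0$ and a random set $\cR\subseteq X$ with at most $r_-$ points such that the following holds.
\begin{enumerate}
\item[$(i)$] $\bP(z\in\cR)=0$ for every $z\in X$.
\item[$(ii)$] Almost surely, for every compact $K\subseteq X\setminus\cR$ and all sufficiently large $n$, the set $g_nK$ is contained in a compact set with at most $r_+$ components, each of diameter at most $\ell(e^{cn})$. In particular, if $K$ is connected, then $\diam g_nK\leq\ell(e^{cn})$ for all sufficiently large $n$.
\item[$(iii)$] Suppose that $X$ has polynomial cuts. Then there is $q<1$ such that every $x\in X$ a.s.\ has a neighbourhood $U$ with $\diam g_nU\leq q^n$ for all $n\geq0$.
\end{enumerate}
\end{theorem}

\noindent See Section \ref{assec} for the proof. On the circle, $(iii)$ is \cite[Thm.~A]{Mal} and $(ii)$ corresponds to \cite[Thm.~D]{Mal}. The next example shows that the bound $\ell(e^{cn})$ cannot be improved in general, apart from the value of $c$.

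\begin{example}\label{rateex}
Let $\mu$ be a finitely supported non-elementary law on the projective maps of the circle $(\bbR/\bbZ,d)$. These maps are bi-Lipschitz, so there is $\Lambda>1$ such that $\diam g_nK\geq\Lambda^{-n}\diam K$ for all $K$ and $n$.

Let $\phi$ be a concave increasing homeomorphism of $[0,1]$, and use the metric $\phi\circ d$ instead of $d$. Then $\ell(t)=\phi(1/\lfloor t\rfloor)$ for $t\geq3$. For any $c'>\log\Lambda$ and any non-degenerate arc $K$, the new diameter of $g_nK$ is thus at least $\ell(e^{c'n})$ for large $n$. If $\phi(s)$ is proportional to $1/\log(1/s)$ near $0$, this diameter is of exact order $1/n$ for arcs avoiding $\cR$. Some assumption on the metric is therefore needed in Theorem \ref{asthm} $(iii)$.
\end{example}

We turn to the Markov chain $(g_nx)_{n\geq0}$. Let $G_+$ be the semigroup generated by the support of $\mu$. A \emph{minimal set} is a non-empty compact set $Y\subseteq X$ with $G_+Y\subseteq Y$ that is minimal for inclusion among such sets. A stationary measure is \emph{ergodic} if it is extreme among stationary measures. We say that $G_+$ is \emph{proximal} if $\inf_{g\in G_+}d(gx,gy)=0$ for all $x,y\in X$.

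\begin{theorem}\label{statthm}
Let $\mu$ be non-elementary and let $m$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[$(i)$] There are at most $r_+$ minimal sets. Each of them carries exactly one stationary probability measure, and these are precisely the ergodic stationary measures on $X$.
\item[$(ii)$] The following assertions are equivalent.
\begin{enumerate}
\item[$(a)$] $G_+$ is proximal.
\item[$(b)$] $r_+=1$.
\item[$(c)$] For all $\eps>0$ and $n\geq0$, \ $\sup_{x,y\in X}\bP\big(d(g_nx,g_ny)>\eps\big)\leq 18\,N(\eps)\,2^{-n/m}$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\noindent We prove this in Section \ref{statsec}; for the circle, compare \cite[Thms.~B and E]{Mal}. Let $W$ be the Wasserstein distance of order one. Applying $(c)$ with $y$ drawn from a stationary measure $\nu$ gives
\[ \sup_{x\in X}W\big(\mathrm{Law}(g_nx),\nu\big)\leq \eps+18\,N(\eps)\,2^{-n/m}. \]
In the proximal case $\nu$ is therefore unique, and the convergence to $\nu$ is exponentially fast when $X$ has polynomial cuts.

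Our last theorem is a probabilistic Tits alternative. It needs no assumption on the metric.

\begin{theorem}\label{freethm}
Let $\mathcal M$ be a finite set of non-elementary laws on $\Homeo(X)$. There are $C,c>0$ such that the following holds for all $k,n\geq1$. Let $g_n^1,\dots,g_n^k$ be the positions at time $n$ of $k$ independent random walks, each with step law in $\mathcal M$. Then, with probability at least $1-Ck^2e^{-cn}$, they freely generate a free subgroup of $\Homeo(X)$, and this subgroup is discrete.
\end{theorem}

\noindent The proof is in Section \ref{freesec}. If a subgroup of $\Homeo(X)$ has no invariant measure, any law that charges every point of a countable dense subset of it is non-elementary. So the theorem contains the existence of free subgroups, which is known from \cite{SWY}.

A continuum is \emph{rational} if its points have arbitrarily small neighbourhoods with countable boundary. One cannot replace regular curves by rational ones in Theorem \ref{asthm}.

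\begin{example}\label{rationalex}
Let $X'$ be the closure of $\{(x \bmod 1,\tanh x):x\in\bbR\}$ in $(\bbR/\bbZ)\times[-1,1]$. It is a line spiralling onto two circles. Small rectangles show that it is rational.

Take two orientation-preserving circle homeomorphisms with no common invariant probability measure. Choose lifts $\alpha,\beta$ to $\bbR$ such that $\alpha(x),\beta(x)\geq x+1$ for all $x$. They extend to homeomorphisms of $X'$, and they have no common invariant probability measure there, because the first projection is equivariant. Under any sequence of these two maps, the lower circle is preserved, while every point of the line approaches the upper circle. Hence no neighbourhood of a point of the lower circle is contracted.
\end{example}

\begin{remark}
Our bound on the ranks is explicit, but $b$ and $m$ come from compactness arguments. We do not know whether the qualitative part of Theorem \ref{asthm} holds for hereditarily locally connected continua, a class that lies between regular and rational curves.
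\end{remark}

\section{Regular curves and their cuts}\label{prelim}

\subsection{Basic properties}

The only fact that we need from continuum theory is that regular curves are locally connected; see Nadler \cite[Chapter X]{Nad}. In particular, the components of an open subset of $X$ are open.

\begin{lemma}\label{basic}
Let $\eps>0$.
\begin{enumerate}
\item[$(i)$] There is an $\eps$-cut. Every connected set of diameter greater than $\eps$ meets every $\eps$-cut.
\item[$(ii)$] Let $F$ be finite and non-empty. Then $X\setminus F$ has countably many components, and the closure of each of them meets $F$.
\item[$(iii)$] Every point has a connected open neighbourhood $V$ such that $\diam V\leq\eps$ and $\partial\overline V$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $X$ by finitely many open sets $U_j$ with finite boundary and diameter at most $\eps$. Let $F$ be a non-empty finite set that contains their boundaries. A connected set that avoids $F$ and meets $U_j$ lies in $U_j$, so $F$ is an $\eps$-cut. The second assertion of $(i)$ is immediate from the definition.

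In $(ii)$, the components are open, hence countably many. A component whose closure avoids $F$ would be open and closed in $X$, which is impossible.

For $(iii)$, take an open neighbourhood $U$ of the point with finite boundary and diameter at most $\eps$. Let $V$ be the component of $U$ that contains the point. Then $\partial\overline V\subseteq\partial V\subseteq\partial U$.
\end{proof}

We say that a homeomorphism $g$ is \emph{controlled by} a pair of sets $(R,A)$ if $g(X\setminus R)\subseteq A$. This is equivalent to $g^{-1}(X\setminus A)\subseteq R$. Every $g$ is controlled by $(X,X)$.

\begin{lemma}\label{control}
Let $g$ be controlled by $(R,A)$ and let $g'$ be controlled by $(R',A')$.
\begin{enumerate}
\item[$(i)$] For all homeomorphisms $h,h'$, the map $h'gh$ is controlled by $(h^{-1}R,h'A)$.
\item[$(ii)$] If $A\cap R'=\emptyset$, then $g'A\subseteq A'$ and $g^{-1}R'\subseteq R$, and $g'g$ is controlled by $(R,A')$.
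\end{enumerate}
\end{lemma}

\begin{proof}
Assertion $(i)$ is clear. For $(ii)$, note that $A\subseteq X\setminus R'$ and $R'\subseteq X\setminus A$, and use the two equivalent forms of the definition.
\end{proof}

The next lemma says that a homeomorphism is controlled by what it and its inverse do to a single cut. We write $S^{(\rho)}:=\{x\in X:d(x,S)\leq\rho\}$.

\begin{lemma}\label{cutcontrol}
Let $F$ be a $\rho$-cut. Then every $g\in\Homeo(X)$ is controlled by $\big((g^{-1}F)^{(\rho)},(gF)^{(\rho)}\big)$.
\end{lemma}

\begin{proof}
Suppose that $d(x,g^{-1}F)>\rho$, and let $C$ be the component of $X\setminus g^{-1}F$ that contains $x$. By Lemma \ref{basic} $(ii)$ the closure of $C$ meets $g^{-1}F$, so $\diam C>\rho$. Hence $C$ meets $F$, and $gC$ meets $gF$. But $gC$ is a component of $X\setminus F$, so $\diam gC\leq\rho$. This gives $d(gx,gF)\leq\rho$.
\end{proof}

\subsection{Random sets}

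For a fixed $K$ of type $(r,b)$, the components and the boundary points of $hK$ depend continuously on $h$. The events considered below are therefore measurable.

\begin{lemma}\label{randomsets}
Let $S$ and $S'$ be independent random sets of type $(r,b)$.
\begin{enumerate}
\item[$(i)$] If $h$ is a random homeomorphism independent of $S$, then $\hit(hS)\leq\hit(S)$.
\item[$(ii)$] For all $\eps>0$ and $t\geq1$,
\[ \bP(\mesh(S)>\eps)\leq N(\eps)\,\hit(S)\qquad\text{and}\qquad \bP(\mesh(S)>\ell(t))\leq t\,\hit(S). \]
\item[$(iii)$] $\bP(S\cap S'\neq\emptyset)\leq b\,\hit(S)+r\,\hit(S')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $(i)$, condition on $h$.

If $\mesh(S)>\eps$, then $S$ meets a fixed $\eps$-cut of cardinality $N(\eps)$. This gives the first bound in $(ii)$. Since $N(\eps)\leq t$ for all $\eps>\ell(t)$, the second bound follows by letting $\eps$ decrease to $\ell(t)$.

Let us prove $(iii)$. A component of $S$ that meets $S'$ either meets $\partial S'$ or is contained in $S'$. Given $S'$, the probability that $S$ meets $\partial S'$ is at most $b\,\hit(S)$. Given $S$, the probability that $S'$ contains a component of $S$ is at most $r\,\hit(S')$.
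\end{proof}

\section{Contraction at a fixed scale}\label{fixedsec}

From now on $\mu$ is non-elementary. Recall that $W(\nu,\nu')$ is the infimum of $\int d(x,y)\,\pi(dx,dy)$ over all couplings $\pi$ of $\nu$ and $\nu'$, and that $W$ metrizes weak convergence. We set
\begin{equation}\label{gap}
\gamma:=\inf_{\nu}\int W(f_*\nu,\nu)\,\mu(df),
\end{equation}
where $\nu$ ranges over all probability measures on $X$. By dominated convergence the integral is continuous in $\nu$, and it vanishes only if $\nu$ is invariant. By compactness, $\gamma>0$.

\subsection{Finiteness of the ranks}

We first show that a partition into connected cells of small mass determines a measure up to a small error, whatever the shape of the cells.

\begin{lemma}\label{cells}
Let $(C_i)$ be a countable partition of $X$ into connected Borel sets. Then for all probability measures $\nu,\nu'$ on $X$ and all $\delta>0$,
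\[ W(\nu,\nu')\leq\delta+N(\delta)\,\sup_i\nu(C_i)+\tfrac12\sum_i|\nu(C_i)-\nu'(C_i)| . \]
\end{lemma}

\begin{proof}
Couple $\nu$ and $\nu'$ by matching a mass $\nu(C_i)\wedge\nu'(C_i)$ inside each $C_i$, and the remaining mass arbitrarily. The remaining mass equals the last term of the bound, and it travels a distance at most $1$. The cells of diameter at most $\delta$ contribute at most $\delta$. The other cells are disjoint and they all meet a given $\delta$-cut. So there are at most $N(\delta)$ of them, and each contributes at most $\sup_i\nu(C_i)$.
\end{proof}

\begin{proposition}\label{rank}
We have $r_+\leq 2N(\gamma/2)/\gamma$. By applying this to $\check\mu$, we also get $r_-<\infty$.
\end{proposition}

\begin{proof}
Let $\pi$ be a stationary probability measure on $X^{(M)}$. The average $\nu$ of its $M$ marginals is stationary on $X$. Fix $\eps>0$ and an $\eps$-cut $F$. Let $(C_i)$ be the partition of $X$ into the points of $F$ and the components of $X\setminus F$. It is countable by Lemma \ref{basic} $(ii)$, and its cells have diameter at most $\eps$. We compose the maps in reverse order and set
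\[ h_n:=f_1\cdots f_n,\qquad \nu_n:=(h_n)_*\nu . \]

By stationarity, $(\nu_n(C_i))_{n\geq1}$ is a bounded martingale for each $i$, so $\bE|\nu_{n+1}(C_i)-\nu_n(C_i)|\to0$. This expectation is at most $2\nu(C_i)$, which is summable in $i$. Therefore
\begin{equation}\label{increments}
\sum_i\bE\big|\nu_{n+1}(C_i)-\nu_n(C_i)\big|\xrightarrow[n\to\infty]{}0 .
\end{equation}

The sets $h_n^{-1}C_i$ form a partition into connected cells. Their masses are $\nu_n(C_i)$ under $\nu$, and $\nu_{n+1}(C_i)$ under $(f_{n+1})_*\nu$. We apply Lemma \ref{cells} to this partition and these two measures, with $\delta=\gamma/2$, and take expectations. By \eqref{gap} and \eqref{increments},
\begin{equation}\label{heavycell}
\frac\gamma2\leq N(\gamma/2)\,\liminf_{n\to\infty}\bE\Big[\sup_i\nu_n(C_i)\Big].
\end{equation}

Let $Z_\eps$ be the set of $M$-tuples that have two coordinates at distance at most $\eps$. A tuple outside $Z_\eps$ has at most one coordinate in each $C_i$. Since $\nu_n$ is the average of the marginals of $(h_n)_*\pi$, we get
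\[ \sup_i\nu_n(C_i)\leq\frac1M+(h_n)_*\pi(Z_\eps). \]
The last term has expectation $\pi(Z_\eps)$, by stationarity. Combined with \eqref{heavycell}, this gives $\gamma/2\leq N(\gamma/2)\big(1/M+\pi(Z_\eps)\big)$. Finally $\pi(Z_\eps)\to0$ as $\eps\to0$, because $\pi$ is carried by $X^{(M)}$. Thus $M\leq2N(\gamma/2)/\gamma$.
\end{proof}

\subsection{Collapse onto finitely many small continua}

In the sequel we write $r:=\max(r_+,r_-)$.

\begin{lemma}\label{cluster}
Let $F\subseteq X$ be finite and let $\rho,\theta>0$. There is $n\geq1$ such that, with probability at least $1-\theta$, the set $g_nF$ is covered by $r_+$ closed balls of radius $\rho$ and the set $g_n^{-1}F$ is covered by $r_-$ such balls.
\end{lemma}

\begin{proof}
Set $M:=r_++1$. Let $Y\subseteq X^{(M)}$ be the compact set of tuples whose coordinates are at mutual distances at least $\rho$. We claim that for every $\mathbf x\in X^M$,
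\begin{equation}\label{cesaro}
\frac1L\sum_{n=1}^L\bP(g_n\mathbf x\in Y)\xrightarrow[L\to\infty]{}0 .
\end{equation}
Indeed, otherwise the averaged laws of $g_n\mathbf x$ have a weak limit point $\pi$ with $\pi(Y)>0$, by the Portmanteau theorem. The diagonal chain is Feller, so $\pi$ is stationary. Every homeomorphism preserves both $X^{(M)}$ and its complement. Hence the normalised restriction of $\pi$ to $X^{(M)}$ is stationary too, which contradicts the definition of $r_+$.

If $g_nF$ is not covered by $r_+$ closed balls of radius $\rho$, then $g_n\mathbf x\in Y$ for one of the finitely many $\mathbf x\in F^M$. By \eqref{cesaro}, the probability of this event tends to $0$ in Ces\`aro mean. For each $n$, the map $g_n^{-1}$ has the law of the $\check\mu$-walk at time $n$. So the same holds for $g_n^{-1}F$ and $r_-$. The sum of the two probabilities is therefore at most $\theta$ for some $n$.
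\end{proof}

\begin{proposition}\label{collapse}
Let $\eps,\theta>0$. There are $n,b\geq1$ and random sets $R^\circ$ of type $(r_-,b)$ and $A^\circ$ of type $(r_+,b)$, which are measurable functions of $g_n$, such that $g_n$ is controlled by $(R^\circ,A^\circ)$ and
\[ \bP\big(\mesh(R^\circ)>\eps\ \text{ or }\ \mesh(A^\circ)>\eps\big)\leq\theta . \]
\end{proposition}

\begin{proof}
By Lemma \ref{basic} $(iii)$, we can cover $X$ by finitely many connected open sets $V_j$ of diameter at most $\eps/r$ whose closures have finite boundary. Let $\cK_\pm$ be the finite family of non-empty unions of at most $r_\pm$ of the sets $\overline V_j$. There is $b\geq1$ such that all members of $\cK_\pm$ are of type $(r_\pm,b)$. Their mesh is at most $\eps$.

For $(R,A)\in\cK_-\times\cK_+$, the homeomorphisms controlled by $(R,A)$ form a closed set. We let $(R^\circ,A^\circ)$ be the first pair in $\cK_-\times\cK_+$, in some fixed order, that controls $g_n$. If there is none, we take $(X,X)$. It remains to choose $n$ so that such a pair exists with probability at least $1-\theta$.

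By the Lebesgue number lemma, there is $\rho>0$ such that every closed ball of radius $2\rho$ lies in some $V_j$. Let $F$ be a $\rho$-cut and let $n$ be given by Lemma \ref{cluster}. On the event described there, $(g_nF)^{(\rho)}$ is covered by $r_+$ closed balls of radius $2\rho$, so it lies in a member of $\cK_+$. Likewise $(g_n^{-1}F)^{(\rho)}$ lies in a member of $\cK_-$. By Lemma \ref{cutcontrol}, these two members control $g_n$.
\end{proof}

\section{Exponential estimates}\label{expsec}

\subsection{Blocks in general position}

The sets in Proposition \ref{collapse} are small, but we do not yet know where they lie. We spread them out by adding independent steps at both ends of the product.

\begin{lemma}\label{atoms}
For all $y,z\in X$ and $n\geq1$, we have $\bP(g_ny=z)\leq2/(\gamma\sqrt n)$.
\end{lemma}

\begin{proof}
Fix $y$ and set $a_k(z):=\bP(g_ky=z)$. This function has countable support. We denote by $\|\cdot\|_1$ and $\|\cdot\|_2$ the norms for the counting measure on $X$. Let $f$ have law $\mu$ and set $D_k:=a_k\circ f^{-1}-a_{k+1}$. Since $a_{k+1}(z)=\bE[a_k(f^{-1}z)]$ for every $z$, expanding the square gives
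\[ \bE\|D_k\|_2^2=\|a_k\|_2^2-\|a_{k+1}\|_2^2 . \]
Hence $\|a_k\|_2$ is non-increasing, $\|a_0\|_2=1$, and $\sum_k\bE\|D_k\|_2^2\leq1$.

Set $\sigma:=\sum_{k<n}\|a_k\|_2^2\geq1$. Let $\nu$ be the atomic probability measure with mass function $\sigma^{-1}\sum_{k<n}a_k^2$. Then
\[ \sigma\,\|f_*\nu-\nu\|_1\leq\|a_n^2-a_0^2\|_1+\sum_{k<n}\big\|(a_k\circ f^{-1})^2-a_{k+1}^2\big\|_1\leq2+2\sum_{k<n}\|a_k\|_2\|D_k\|_2 . \]
By the Cauchy--Schwarz inequality, the right-hand side has expectation at most $2+2\sqrt\sigma\leq4\sqrt\sigma$. Since $W\leq\frac12\|\cdot\|_1$ on atomic measures, \eqref{gap} yields $\gamma\leq2/\sqrt\sigma$. We conclude from $n\,a_n(z)^2\leq n\|a_n\|_2^2\leq\sigma$.
\end{proof}

\begin{lemma}\label{spread}
For every $v>0$ there are $n\geq1$ and $\delta>0$ such that $\bP(g_nD\cap E\neq\emptyset)\leq v$ for all compact sets $D,E$ of diameter at most $\delta$.
\end{lemma}

\begin{proof}
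Choose $n$ with $2/(\gamma\sqrt n)<v$. If no $\delta$ works, there are compact sets $D_j,E_j$ with diameters tending to $0$ such that $\bP(g_nD_j\cap E_j\neq\emptyset)>v$. Along a subsequence, they converge to points $y$ and $z$. With probability at least $v$, infinitely many of these events occur, and then $g_ny=z$. This contradicts Lemma \ref{atoms}.
\end{proof}

\begin{proposition}\label{block}
Let $u>0$. There are $m,b\geq1$ and random sets $R$ of type $(r_-,b)$ and $A$ of type $(r_+,b)$, which are measurable functions of $f_1,\dots,f_m$, such that the following holds.
\begin{enumerate}
\item[$(i)$] $g_m$ is controlled by $(R,A)$.
\item[$(ii)$] $\hit(R)\leq u$ and $\hit(A)\leq u$.
\item[$(iii)$] Let $R'$ be a copy of $R$ independent of $A$. Then $\bP(wA\cap R'\neq\emptyset)\leq u$ for every $w\in\Homeo(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The order in which the parameters are chosen matters, because $b$ grows as the scale decreases while $r$ does not.
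\begin{itemize}
\item Let $(n_1,\delta_1)$ be given by Lemma \ref{spread} for the bound $u/(4r^2)$.
\item Set $v:=u/(2N(\delta_1))$. Let $(n_2,\delta_2)$ be given by Lemma \ref{spread} for the bound $v/(2r)$.
\item Let $(n_0,b)$ be given by Proposition \ref{collapse} for $\eps:=\delta_1\wedge\delta_2$ and $\theta:=\frac u{4r}\wedge\frac v2$.
\end{itemize}
We set $m:=n_1+n_0+n_2$ and write $g_m=h_2h_0h_1$, where $h_1,h_0,h_2$ are the products of the first $n_1$, the next $n_0$ and the last $n_2$ steps. They are independent. Let $(R^\circ,A^\circ)$ be the pair that Proposition \ref{collapse} associates with $h_0$, and set
\[ R:=h_1^{-1}R^\circ,\qquad A:=h_2A^\circ . \]
Then $(i)$ follows from Lemma \ref{control} $(i)$.

Let $D$ be a compact set of diameter at most $\delta_1$. It meets $R$ iff $h_1D$ meets $R^\circ$. Outside an event of probability at most $\theta$, the set $R^\circ$ has at most $r$ components, each of diameter at most $\delta_1$. Conditioning on $h_0$, we get
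\begin{equation}\label{Rsmall}
\bP(D\cap R\neq\emptyset)\leq\theta+r\cdot\frac u{4r^2}\leq\frac u{2r}.
\end{equation}
In the same way, $\hit(A)\leq\theta+r\cdot v/(2r)\leq v$. This proves $(ii)$.

Let us prove $(iii)$. By Lemma \ref{randomsets} $(i)$ and $(ii)$,
\[ \bP(\mesh(wA)>\delta_1)\leq N(\delta_1)\,v=u/2 . \]
On the complementary event, $wA$ has at most $r$ components, each of diameter at most $\delta_1$. Given $A$, the probability that one of them meets $R'$ is then at most $u/2$, by \eqref{Rsmall}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{ampsec}

We apply Proposition \ref{block} with $u:=2^{-8}$, which fixes $m$ and $b$. For $i\geq1$, let $s_i:=f_{im}\cdots f_{(i-1)m+1}$, and let $(R^i,A^i)$ be the pair associated with these $m$ steps. The triples $(s_i,R^i,A^i)$ are i.i.d. We fix $L\geq1$ and first treat the case $n=Lm$, for which $g_n=s_L\cdots s_1$.

For $i<j$, we say that $i$ and $j$ \emph{collide} if
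\[ s_{j-1}\cdots s_{i+1}A^i\cap R^j\neq\emptyset, \]
where an empty product is the identity. This event depends only on the triples with indices in $[i,j]$. By Proposition \ref{block} $(iii)$, its conditional probability, given all triples other than the $i$-th and the $j$-th, is at most $u$.

\smallskip
\noindent\textbf{Step 1: cancelling collisions.} We start with an empty list and read $j=1,\dots,L$ in turn. If the list is non-empty and its last entry $i$ collides with $j$, we delete $i$ from the list and record the pair $(i,j)$. Otherwise we append $j$ to the list.

Let $q$ be the number of recorded pairs. The final list $i_1<\dots<i_p$ has $p=L-2q$ entries. Consecutive entries do not collide, because $i_t$ was the last entry when $i_{t+1}$ was appended. We claim that
\begin{equation}\label{fewpairs}
\bP(q\geq L/4)\leq2^Lu^{L/4}=2^{-L}.
\end{equation}

Indeed, the family of recorded pairs is determined by the set of times at which a deletion occurs. So there are at most $2^L$ possible families. Fix one of them, with $k\geq1$ pairs, and let $(i,j)$ be its pair with the largest $j$. Any other pair $(i',j')$ satisfies either $j'<i$ or $i<i'<j'<j$, since no entry smaller than $i$ can be deleted while $i$ is in the list. Hence the collisions of the other pairs do not depend on the $i$-th and $j$-th triples. Given the remaining triples, $(i,j)$ collides with probability at most $u$. By induction, all $k$ pairs collide with probability at most $u^k$. A union bound over the families with $k\geq L/4$ gives \eqref{fewpairs}.

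\smallskip
\noindent\textbf{Step 2: nested sets.} For $1\leq i\leq L$ we set
\[ \widehat R^i:=(s_{i-1}\cdots s_1)^{-1}R^i,\qquad \widehat A^i:=s_L\cdots s_{i+1}A^i . \]
By Lemma \ref{control} $(i)$, $g_n$ is controlled by each pair $(\widehat R^i,\widehat A^i)$.

Suppose that $i<j$ do not collide, and put $w:=s_{j-1}\cdots s_{i+1}$. Lemma \ref{control} $(ii)$, applied to $ws_i$ and $s_j$, gives $s_jwA^i\subseteq A^j$ and $(ws_i)^{-1}R^j\subseteq R^i$. Consequently,
\begin{equation}\label{nested}
\widehat A^{i_1}\subseteq\dots\subseteq\widehat A^{i_p}\qquad\text{and}\qquad\widehat R^{i_1}\supseteq\dots\supseteq\widehat R^{i_p}.
\end{equation}

If $q<L/4$, we set $(R_n,A_n):=(\widehat R^{i_t},\widehat A^{i_t})$ with $t:=\lceil p/2\rceil$. Otherwise we set $(R_n,A_n):=(X,X)$. These are random sets of types $(r_-,b)$ and $(r_+,b)$, and they control $g_n$.

When $q<L/4$ we have $p>L/2$. By \eqref{nested}, $A_n$ is then contained in $\widehat A^i$ for more than $L/4$ indices $i$. Similarly, $R_n$ is contained in $\widehat R^i$ for more than $L/4$ indices $i$.

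\smallskip
\noindent\textbf{Step 3: hitting probabilities.} Fix $z\in X$ and a non-empty set $J\subseteq\{1,\dots,L\}$, and let $i:=\min J$. The triples with indices greater than $i$ determine the events $\{z\in\widehat A^j\}$ for $j\in J\setminus\{i\}$. They also determine the point $(s_L\cdots s_{i+1})^{-1}z$, and they are independent of $A^i$. By Proposition \ref{block} $(ii)$ and induction,
\[ \bP\big(z\in\widehat A^j\text{ for all }j\in J\big)\leq u^{|J|}. \]
The same bound holds for the sets $\widehat R^j$, by taking $i:=\max J$ and conditioning on the earlier triples. Summing over the sets $J$ with $|J|>L/4$ and using \eqref{fewpairs}, we obtain
\[ \bP(z\in R_n\cup A_n)\leq2^{-L}+2\cdot2^Lu^{L/4}=3\cdot2^{-L}. \]

Finally, let $n$ be arbitrary and set $L:=\lfloor n/m\rfloor$. If $L=0$, we take $R_n=A_n=X$. Otherwise we take $R_n:=R_{Lm}$ and $A_n:=f_n\cdots f_{Lm+1}A_{Lm}$. This pair controls $g_n$. The additional steps are independent of the first $Lm$ steps, and the bounds of Step 3 are uniform in $z$. So we still have
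\[ \bP(z\in R_n\cup A_n)\leq3\cdot2^{-L}\leq6\cdot2^{-n/m}. \]
This completes the proof of Theorem \ref{main}. \qed

\section{Applications}\label{applsec}

\subsection{Almost sure contraction: proof of Theorem \ref{asthm}}\label{assec}

We split the walk into blocks of doubling length. For $k\geq0$, let $h_k:=f_{2^{k+1}}\cdots f_{2^k+1}$, so that $g_{2^{k+1}}=h_kg_{2^k}$. Theorem \ref{main}, applied to these $2^k$ steps, provides a pair $(R^{[k]},A^{[k]})$ that controls $h_k$. These pairs are independent, and both sets have $\hit$ at most $p_k:=6\cdot2^{-2^k/m}$. We set
\[ S_k:=g_{2^k}^{-1}R^{[k]}. \]
By Lemma \ref{randomsets} $(i)$, $\hit(S_k)\leq p_k$.

The sequence $(p_k)$ is summable. By Lemma \ref{randomsets} $(ii)$ and $(iii)$ and the Borel--Cantelli lemma, almost surely $\mesh(S_k)\to0$, and there is $k_0$ such that $A^{[k]}\cap R^{[k+1]}=\emptyset$ for all $k\geq k_0$. For such $k$, Lemma \ref{control} $(ii)$ gives $h_k^{-1}R^{[k+1]}\subseteq R^{[k]}$, that is, $S_{k+1}\subseteq S_k$. We define
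\[ \cR:=\bigcap_{k\geq k_0}S_k . \]
Each $S_k$ has at most $r_-$ components and $\mesh(S_k)\to0$, so $\cR$ has at most $r_-$ points. A fixed $z$ a.s.\ belongs to only finitely many $S_k$, which proves $(i)$.

Let us prove $(ii)$. For $2^{k+1}\leq n<2^{k+2}$, set
\[ B_n:=f_n\cdots f_{2^{k+1}+1}A^{[k]} . \]
This set has at most $r_+$ components. Since $2^k>n/4$, Lemma \ref{randomsets} $(i)$ gives $\hit(B_n)\leq6\cdot2^{-n/(4m)}$. With $c:=(\log2)/(8m)$, Lemma \ref{randomsets} $(ii)$ yields
\[ \bP\big(\mesh(B_n)>\ell(e^{cn})\big)\leq6\cdot2^{-n/(8m)}. \]
So, almost surely, $\mesh(B_n)\leq\ell(e^{cn})$ for all large $n$.

Now let $K\subseteq X\setminus\cR$ be compact. The compact sets $S_k$ eventually decrease to $\cR$, so $K\cap S_k=\emptyset$ for all large $k$. Then $g_{2^k}K$ avoids $R^{[k]}$, hence $g_{2^{k+1}}K\subseteq A^{[k]}$. Thus $g_nK\subseteq B_n$ for all large $n$, which proves $(ii)$.

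To prove $(iii)$, fix $x\in X$ and $q\in(e^{-c/D},1)$, where $D$ is as in Definition \ref{curvedef} $(c)$. Almost surely $x\notin\cR$. By Lemma \ref{basic} $(iii)$, $x$ then has a compact connected neighbourhood $K$ that avoids $\cR$. By $(ii)$, $\diam g_nK\leq q^n$ for all large $n$. The finitely many remaining maps $g_n$ are continuous, so a smaller neighbourhood of $x$ satisfies the bound for every $n$. \qed

\medskip
The last argument also applies without polynomial cuts, because $\ell(e^{cn})\to0$. Denote by $B(x,\delta)$ the open ball. We obtain for every $x\in X$ that, almost surely,
\begin{equation}\label{stable}
\lim_{\delta\to0}\,\sup_{n\geq0}\,\diam g_nB(x,\delta)=0\qquad\text{and}\qquad\lim_{n\to\infty}\diam g_nB(x,\delta)=0\ \text{ for some }\delta>0 .
\end{equation}

\subsection{Stationary measures and synchronization: proof of Theorem \ref{statthm}}\label{statsec}

The passage from local contraction to $(i)$ is standard, see \cite{Mal}; we include it for completeness.

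Suppose that there are $r_++1$ distinct minimal sets. They are disjoint, hence at positive distances from each other. Pick one point in each. Almost surely these points avoid $\cR$, and their trajectories stay in their respective minimal sets. This contradicts Theorem \ref{asthm} $(ii)$. So there are at most $r_+$ minimal sets.

Let $\varphi\colon X\to\bbR$ be continuous and set $Q\varphi(x):=\int\varphi(fx)\,\mu(df)$. By the first limit in \eqref{stable} and dominated convergence, the functions $Q^n\varphi=\bE[\varphi\circ g_n]$ are equicontinuous. Their Ces\`aro means thus have a uniform limit point $\psi$. It is continuous, it satisfies $Q\psi=\psi$, and $\nu(\varphi)=\nu(\psi)$ for every stationary $\nu$.

Let $Y$ be a minimal set. The subset of $Y$ where $\psi|_Y$ is maximal is compact, and it is mapped into itself by $G_+$. So $\psi$ is constant on $Y$, and every stationary probability measure on $Y$ gives $\varphi$ the same integral. Since $\varphi$ is arbitrary, $Y$ carries at most one stationary probability measure. It carries one, $\nu_Y$, by the Krylov--Bogoliubov argument, and $\nu_Y$ is ergodic by uniqueness.

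Conversely, let $\nu$ be an ergodic stationary measure. Its support is mapped into itself by $G_+$, so it contains a minimal set $Y$. By ergodicity $\psi$ is $\nu$-a.e.\ constant, and by continuity it is constant on the support of $\nu$. Hence $\nu(\varphi)=\nu_Y(\varphi)$ for every $\varphi$. This proves $(i)$.

We now prove $(ii)$. Assume $(b)$, so that $A_n$ is connected. If $d(g_nx,g_ny)>\eps$, then $x\in R_n$, or $y\in R_n$, or $\mesh(A_n)>\eps$. By \eqref{mainbound} and Lemma \ref{randomsets} $(ii)$, this has probability at most $6(2+N(\eps))2^{-n/m}$. Since $N(\eps)\geq1$, we get $(c)$. It is clear that $(c)$ implies $(a)$.

Assume $(a)$. By the second limit in \eqref{stable}, each point of $X$ lies in an open ball whose diameter under $g_n$ tends to $0$ with probability at least $1/2$. Let $\delta$ be a Lebesgue number of this cover. Any pair of points at distance less than $\delta$ then satisfies $d(g_nx,g_ny)\to0$ with probability at least $1/2$. By proximality, every pair comes within distance less than $\delta$ with positive probability. The Markov property gives
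\begin{equation}\label{positivesync}
\bP\big(d(g_nx,g_ny)\to0\big)>0\qquad\text{for all }x,y\in X .
\end{equation}
Suppose that $\pi$ is a stationary probability measure on $X^{(2)}$, and draw $(x,y)$ from $\pi$ independently of the walk. The law of $d(g_nx,g_ny)$ does not depend on $n$ and has no atom at $0$. By Fatou's lemma, $d(g_nx,g_ny)\to0$ has probability zero, which contradicts \eqref{positivesync}. So $X^{(2)}$ carries no stationary probability measure. By projection, neither does $X^{(M)}$ for any $M\geq2$. Thus $r_+=1$. \qed

\subsection{Free subgroups: proof of Theorem \ref{freethm}}\label{freesec}

Since $\mathcal M$ is finite, we can choose $r,b,m$ that serve in Theorem \ref{main} for all its members. Split the $i$-th walk into its first $\lfloor n/2\rfloor$ steps and its remaining steps. Let $(R'_i,A'_i)$ and $(R''_i,A''_i)$ be the pairs that Theorem \ref{main} associates with these two parts. The $2k$ pairs are independent, and each set in them has $\hit$ at most $p:=6\cdot2^{-\lfloor n/2\rfloor/m}$. We set
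\[ P_i^-:=R'_i,\qquad P_i^+:=A''_i . \]

Consider the event that $A'_i\cap R''_i=\emptyset$ for every $i$ and that the $2k$ sets $P_i^\pm$ are pairwise disjoint. It consists of $k+k(2k-1)=2k^2$ conditions, each of which concerns two independent sets. By Lemma \ref{randomsets} $(iii)$, it fails with probability at most $2k^2(r+b)p$. This is at most $Ck^2e^{-cn}$ for suitable $C$ and $c$.

On this event, Lemma \ref{control} $(ii)$ shows that $g_n^i$ is controlled by $(P_i^-,P_i^+)$. In other words,
\[ (g_n^i)^{\pm1}\big(X\setminus P_i^\mp\big)\subseteq P_i^\pm,\qquad1\leq i\leq k . \]
The sets $P_i^\pm$ are non-empty, closed and pairwise disjoint, and $X$ is connected. So there is a point $x$ outside their union $P$.

We conclude by the ping-pong argument. By induction on its length, a non-empty reduced word in $g_n^1,\dots,g_n^k$ whose leftmost letter is $(g_n^i)^{\pm1}$ sends $x$ into $P_i^\pm$. Every such word therefore moves $x$ by at least $d(x,P)>0$. Hence $g_n^1,\dots,g_n^k$ freely generate a free group, and the identity is isolated in it. \qed

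\end{document}
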